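\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\gap}{\lambda_{\mathrm{gap}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\title{The finite-dependence threshold for the late points of random walk}
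\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set left unvisited by simple random walk on $(\Z/N\Z)^d$,
$d\ge3$, at a fraction $\alpha$ of the cover time, in the range where it
contains clusters. It is close in total variation to a finitely dependent
random set if and only if $\alpha>\max\{1/2,2/d\}$. Above this threshold it
is, up to a polynomially small error, a union of independent sites and pairs
with explicit probabilities. For $\alpha\le2/d$, its distance from every
random set with dependence range $o(N)$ tends to one. In three dimensions
there is thus a transition at $\alpha=2/3$ that sprinkled couplings do not
detect. The approximation is proved by interpolating between the walk and a
finite-range deletion process and estimating the resulting deletion
differences in $L^2$.
\end{abstract}

\section{Introduction}

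The late points of random walk on a torus of dimension $d\ge3$ are the sites
still unvisited at a fraction $\alpha$ of the cover time. Their pair
correlations were computed in \cite{BH}, and near the cover time they are
asymptotically Poisson \cite{Belius}. Miller and Sousi \cite{MS} proved that
the whole set is close in total variation to a Bernoulli set for $\alpha$ near
one. Olesker-Taylor and Sousi \cite{OS} extended this to
$\alpha>\frac34(d-\frac23)/(d-1)$. Below an explicit value
$\alpha_*\in(1/2,3/4)$ the set contains neighboring sites, and Bernoulli
approximation fails. Its behavior there is one of the questions left open in
\cite{MS}. The strongest answer we know is due to Pr\'evost, Rodriguez and
Sousi \cite{PRS}. For every $\alpha>1/2$, they enclose the late set between
two unions of independent patterns taken at slightly different values of
$\alpha$. Such sprinkled inclusions do not determine the law in total
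variation.

We decide exactly when a description by independent patterns holds without
sprinkling. It holds for all $\alpha>1/2$ when $d\ge4$, but only for
$\alpha>2/3$ when $d=3$. The method comes from Cai's comparison of
log-Gaussian Cox processes \cite[Lemmas~5.1--5.2]{Cai}. There, two laws are
joined by a path of constant intensity. First-order differences then cancel,
and the derivative is a signed sum of two-vertex deletion differences. We
replace the path of covariances by a path that hands the deletion of sites
from the walk to a local process. Two further ingredients are needed: a local
process with exactly the short-range pair rates of the walk, and an $L^2$
estimate that keeps the cancellation in the signed sum.

\subsection{The walk and the time scale}

Let $d\ge3$, $\T=(\Z/N\Z)^d$ and $V=N^d$. Let $X$ be simple random walk on
$\T$ with jump rate one and uniform starting point, and put
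$U_s=\T\setminus X[0,s]$. Distances use the supremum norm. Write $g$ for the
Green function of simple random walk on $\Z^d$, and $g_0=g(0)$. For fixed
$\alpha>0$, set
\begin{equation}
 t=\alpha g_0V\log V,\qquad u=t/V,\qquad p=e^{-u/g_0}=V^{-\alpha},\qquad
 L^\alpha=U_t.
\end{equation}
The expected cover time is asymptotic to $g_0V\log V$. Both theorems below
also hold for the discrete-time walk used in \cite{MS,OS,PRS}; see
Section~\ref{subsec:discrete}. Define
\begin{equation}
 \theta(z)=\frac{2g_0}{g_0+g(z)},\qquad
 \alpha_*=\frac1{\theta(e_1)}=1-\frac1{2g_0},\qquad
 \alpha_c=\max\Bigl\{\frac12,\frac2d\Bigr\}.
\end{equation}
We write $d_{\TV}$ for the total-variation distance between the laws of two
random objects, normalized to be at most one.

\subsection{Approximation by independent patterns}

Let $\alpha>1/2$. Independently, select each site of $\T$ with probability
$V^{-\alpha}$, and each pair $\{x,y\}$ satisfying $\alpha\theta(x-y)\le1$ with
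probability $V^{-\alpha\theta(x-y)}$. Let $B^\alpha$ be the union of the
selected sets. Since $\theta(z)\to2$ as $|z|\to\infty$, only finitely many
displacements $x-y$ occur. These patterns, and the values of $\alpha$ at which
they appear, were identified in \cite{PRS}.

\begin{theorem}
\label{thm:upper}
For $d\ge3$ and $\alpha>\alpha_c$, there are $C,c>0$, depending only on $d$
and $\alpha$, such that
\begin{equation}
 d_{\TV}(L^\alpha,B^\alpha)\le CN^{-c}.
\end{equation}
\end{theorem}

For $\alpha>\alpha_*$ no pair qualifies and $B^\alpha$ is a Bernoulli set. Our
concern is the range $\alpha_c<\alpha\le\alpha_*$. When $d\ge4$, the number of
displacements is unbounded as $\alpha\downarrow1/2$. When $d=3$, one has
$\alpha_*=0.6702\ldots$, and only neighboring pairs occur.

\subsection{Failure of finite dependence}

A random set $W\subset\T$ is $R$-dependent if $W\cap K_1$ and $W\cap K_2$ are
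independent whenever $K_1$ and $K_2$ are at distance greater than $R$. No
translation invariance is required. Put
\begin{equation}
 D_N(\alpha,R)=\inf\{d_{\TV}(L^\alpha,W):W\text{ is $R$-dependent}\}.
\end{equation}

\begin{theorem}
\label{thm:lower}
Let $d\ge3$.
\begin{enumerate}
\item If $0<\alpha\le1/2$ and $R$ is fixed, then $D_N(\alpha,R)\to1$.
\item If $0<\alpha\le2/d$ and $R_N=o(N)$, then $D_N(\alpha,R_N)\to1$.
\end{enumerate}
\end{theorem}

\begin{corollary}
If $\alpha>\alpha_c$, then $D_N(\alpha,R)\to0$ for some fixed $R$. If
$0<\alpha\le\alpha_c$, then $D_N(\alpha,R)\to1$ for every fixed $R$.
\end{corollary}

In particular, for $d=3$ and $1/2<\alpha\le2/3$, the sprinkling in \cite{PRS}
cannot be removed, whatever local patterns and probabilities are used. The
reason is that the late points become dense enough to reveal the large-scale
fluctuations of the occupation time. We do not identify the law of $L^\alpha$
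for $\alpha\le\alpha_c$. Nor do we find the smallest growing range that
suffices when $d\ge5$ and $2/d<\alpha\le1/2$.

\section{Preliminaries}

Throughout, $N$ is large, and constants may depend on $d$, $\alpha$ and other
fixed parameters. The notation $a\lesssim b$ means $a\le C(\log N)^Cb$; the
symbol $O(\cdot)$ hides no logarithm. Differences of torus points are
represented in $(-N/2,N/2]^d$. Put
\[
 \chi(z)=(1+|z|)^{2-d},\qquad \chi(y,A)=\max_{x\in A}\chi(y-x).
\]

\subsection{Green functions and capacities}

By \cite[Theorem~4.3.1]{LL},
\begin{equation}
 g(z)\asymp\chi(z),\qquad |g(z+e_i)-g(z)|\le C(1+|z|)^{1-d}.
 \label{eq:green}
\end{equation}
For finite $A\subset\Z^d$, let $g_A=(g(x-y))_{x,y\in A}$. Let $\cR_m$ be the
range of an $m$-step walk on $\Z^d$. The last-exit decomposition gives
\begin{equation}
 \capa(A)=\one^\top g_A^{-1}\one
 =\lim_{m\to\infty}\frac1m\,\EE\Bigl|\bigcup_{x\in A}(\cR_m-x)\Bigr|.
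 \label{eq:cap}
\end{equation}
Set $\theta(A)=g_0\capa(A)$, so that $\theta(\{0,z\})=\theta(z)$. Define the
overlap function and the covariogram of a finite set $B$ by
\[
 \mu(z)=2-\theta(z)=\frac{2g(z)}{g_0+g(z)},\qquad C_B(z)=|B\cap(B+z)|.
\]
Then $\mu(0)=1$, and \eqref{eq:cap} yields
\begin{equation}
 \mu_m(z):=\frac{g_0}m\,\EE C_{\cR_m}(z)\longrightarrow\mu(z),\qquad
 \theta(A)\ge|A|-\sum_{\{x,y\}\subset A}\mu(x-y).
 \label{eq:overlap}
\end{equation}
The sum is over pairs of distinct points, and the inequality is Bonferroni's.

Write $\theta_*=\theta(e_1)\in(1,2)$. The only numerical inputs are
$g_0=1.5163\ldots$ for $d=3$ and $g_0=1.2394\ldots$ for $d=4$
\cite[Section~5.9]{Finch}.

\begin{lemma}
\label{lem:numbers}
We have $\theta(z)\ge\theta_*$ for $z\ne0$, and $2\theta_*-1\ge1/\alpha_c$.
For every three-point set $A\subset\Z^d$,
\begin{equation}
 3-\sum_{\{x,y\}\subset A}\max\{\mu(x-y),\tfrac1{10}\}\ge\frac1{\alpha_c}.
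 \label{eq:triple}
\end{equation}
\end{lemma}

\begin{proof}
The maximum principle gives $g(z)\le g(e_1)=g_0-1$ for $z\ne0$. Hence
$\mu(z)\le\mu(e_1)=1-1/(2g_0-1)$. With independent uniform angles $\omega_i$,
we have $g_0=\EE(1-d^{-1}\sum_i\cos\omega_i)^{-1}$, so $g_0$ is nonincreasing
in $d$ by Jensen's inequality. For $d\ge4$ it follows that $g_0<5/4$ and
$\mu(e_1)<1/3$, which proves all assertions.

For $d=3$, we have $\mu(e_1)<0.51$, so $2\theta_*-1>1.98$. Harmonicity at
$e_1$ gives $g(2e_1)+4g(e_1+e_2)=5g_0-6<1.6$. Reflection in the plane
$x_1-x_2=1$ gives $g(2e_1)\le g(e_1+e_2)$. By the maximum principle,
$g(z)<0.4$, and hence $\mu(z)<0.43$, whenever $\|z\|_1\ge2$. A three-point set
contains at most two neighboring pairs. The left side of \eqref{eq:triple} is
therefore at least $1.55$.
\end{proof}

\subsection{The killed walk}

Let $P$ be the jump matrix on $\T$ and $P_s=e^{s(P-I)}$. The spectral gap
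satisfies $\gap\asymp N^{-2}$. Fix an integer $k\ge4$ and put
$\ell=4k\gap^{-1}\log V$. Then
\begin{equation}
 |P_s(x,y)-V^{-1}|\le e^{-\gap s}\le V^{-4},\qquad s\ge\ell/k.
 \label{eq:mixing}
\end{equation}
For $s\le N^2$, the torus heat kernel differs from that of $\Z^d$ by
$O(N^{-d})$. For $s\ge N^2$, it differs from $V^{-1}$ by
$O(N^{-d}e^{-cs/N^2})$. Hence
\begin{equation}
 G(z):=\int_0^\infty(P_s(0,z)-V^{-1})\dd s=g(z)+O(N^{2-d}),\qquad
 \int_0^\ell P_s(0,z)\dd s\lesssim\chi(z).
 \label{eq:torus-green}
\end{equation}
In particular $|G|\le C\chi$. Let $\tau_A$ be the hitting time of
$A\subset\T$, and $h_s(y)=\PP_y(\tau_A>s)$. A set of diameter at most $N/4$ is
identified with its lift to $\Z^d$. The next lemma is a pointwise form of the
exponential approximation of Aldous and Brown \cite{AB}.

\begin{lemma}
\label{lem:killed}
For $1\le|A|\le k$, there are $\lambda_A>0$ and a function $\psi_A$ such that
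$\PP(\tau_A>s)\le e^{-\lambda_As}$ for all $s\ge0$, and, for $s\ge\ell$,
\begin{equation}
 h_s(y)=e^{-\lambda_As}\bigl(\psi_A(y)+O(V^{-3})\bigr),\qquad
 -\partial_sh_s(y)=e^{-\lambda_As}\bigl(\lambda_A\psi_A(y)+O(V^{-3})\bigr).
 \label{eq:spectral}
\end{equation}
Moreover,
\begin{equation}
 \psi_A(y)=1+O(\chi(y,A)),\qquad
 \psi_{\{x\}}(y)=1-\frac{G(y-x)}{g_0}+O(N^{2-d}).
 \label{eq:psi}
\end{equation}
If $A$ is partitioned into sets $A_i$ of diameter at most $N/4$, then
\begin{equation}
 V\lambda_A=\sum_i\capa(A_i)
 +O\Bigl(N^{2-d}+\sum_{i\ne j}\max_{y\in A_j}\chi(y,A_i)\Bigr).
 \label{eq:eigenvalue}
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_A$ be the least eigenvalue of $I-P$ on functions vanishing on
$A$. Let $\varphi\ge0$ be a corresponding eigenfunction, of norm one for the
uniform probability measure, and let $\bar\varphi$ be its mean. Testing with
$\one_{\T\setminus A}$ gives $\lambda_A\le2k/V$. By interlacing, the other
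eigenvalues lie in $[\gap,2]$. By Cauchy--Schwarz, they contribute at most
$2\sqrt Ve^{-\gap s}$ to $h_s(y)$ and to its derivative. This proves
\eqref{eq:spectral} with $\psi_A=\bar\varphi\varphi$. The bound on
$\PP(\tau_A>s)$ follows from the same expansion.

Put $\phi=\varphi/\bar\varphi$ and $q_x=P\phi(x)\ge0$ for $x\in A$. Then
$(I-P)\phi=\lambda_A\phi-\sum_{x\in A}q_x\one_{\{x\}}$. Summing over $\T$
gives $\sum_xq_x=V\lambda_A\le2k$, and convolving with $G$ gives
\[
 \phi=1-\sum_{x\in A}q_xG(\cdot-x)+\lambda_AG*\phi.
\]
Since $\lambda_A\sum_z|G(z)|=O(N^{2-d})$, the function $\phi$ is bounded and
the last term is $O(N^{2-d})$. Thus $\phi=1+O(\chi(\cdot,A))$ and
$\bar\varphi^{-2}=V^{-1}\sum\phi^2=1+O(N^{2-d})$.

Evaluation on $A$ gives $G_Aq=\one+O(N^{2-d})$, where
$G_A=(G(x-y))_{x,y\in A}$. The spectrum of $I-P$ lies in $[0,2]$, so the
eigenvalues of $G_A$ are at least $(1-k/V)/2$. Likewise those of $g_{A_i}$ are
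at least $1/2$. Therefore $V\lambda_A=\one^\top G_A^{-1}\one+O(N^{2-d})$.
Comparing $G_A$ with the block-diagonal matrix formed from the $g_{A_i}$
proves \eqref{eq:eigenvalue}. For a singleton it gives
$q_x=1/g_0+O(N^{2-d})$, which completes \eqref{eq:psi}.
\end{proof}

\subsection{Bernoulli estimates}

We use the Chen--Stein theorem for locally dependent indicators.

\begin{proposition}
\label{prop:chen-stein}
Let $(\zeta_a)$ be a finite family of indicators. Suppose that $\zeta_a$ is
independent of $(\zeta_b)_{b\notin\mathcal N_a}$, where $a\in\mathcal N_a$.
If $(\zeta_a')$ are independent indicators with the same means, then
\[
 d_{\TV}\bigl((\zeta_a),(\zeta_a')\bigr)
 \le8\sum_a\sum_{b\in\mathcal N_a}
 \bigl(\EE\zeta_a\,\EE\zeta_b+\one\{b\ne a\}\,\EE\zeta_a\zeta_b\bigr).
\]
\end{proposition}
\noindent\emph{Source.} \cite[Theorem~3]{AGG}.
\smallskip

For a function $H$ on subsets of $\T$, define the commuting operators
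\[
 \mathsf D_BH(S)=H(S\setminus B),\qquad
 \nabla_A=\prod_{x\in A}(I-\mathsf D_{\{x\}}).
\]
If $0\le H\le1$, then
\begin{equation}
 |\nabla_AH(S)|\le2^{|A|}\one\{A\subset S\}.
 \label{eq:crude}
\end{equation}
Independent thinning improves this bound through Bessel's inequality for the
biased Fourier--Walsh basis; see \cite[Section~8.4]{ODonnell}. Let $S$ be
obtained from a fixed set $S'$ by keeping each point independently with
probability $q\in(0,1)$.

\begin{lemma}
\label{lem:smoothing}
For $0\le H\le1$ and real coefficients $f(A)$,
\[
 \Bigl|\EE\sum_{|A|=j}f(A)\nabla_AH(S)\Bigr|
 \le(1-q)^{-j/2}\Bigl(\EE\sum_{|A|=j}f(A)^2\one\{A\subset S\}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Only sets $A\subset S'$ contribute. For such $A$, put
$\Psi_A=\prod_{x\in A}(\one\{x\in S\}-q)$. Averaging over one coordinate at a
time gives $\EE\nabla_AH(S)=(1-q)^{-j}\EE[H(S)\Psi_A]$. The $\Psi_A$ are
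orthogonal, with $\EE\Psi_A^2=(1-q)^j\PP(A\subset S)$. Cauchy--Schwarz proves
the bound.
\end{proof}

\section{A finite-range deletion process}
\label{sec:local}

In this section and the next, $\alpha>\alpha_c$. Choose
$\varepsilon\in(0,1/10)$ with $\alpha(2-\varepsilon)>1$, and $R_0\ge1$ with
$g(z)\le\varepsilon/8$ for $|z|>R_0$. Put
\[
 \kappa=\min\{2-\varepsilon,1/\alpha_c\},\qquad Q_0=[-R_0,R_0]^d\cap\Z^d.
\]
Then $\kappa>1$ and $\alpha\kappa>1$.

\subsection{Realizing the overlaps of the walk}

We need a process that deletes bounded sets, reproduces $\mu$ exactly on
$Q_0$, and deletes single sites at a positive rate. Let $\mathcal K$ be the
convex cone generated by the restrictions $C_B|_{Q_0}$, $B\subset\Z^d$ finite,
in the space of even functions on $Q_0$. The next proof uses local surgery in
the manner of Kesten's pattern theorem \cite{Kesten}.

\begin{lemma}
\label{lem:interior}
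The function $\mu|_{Q_0}$ is an interior point of $\mathcal K$.
\end{lemma}

\begin{proof}
By \eqref{eq:overlap} it lies in the closure of $\mathcal K$. If it is not
interior, a supporting hyperplane gives a nonzero even function $f$, supported
on $Q_0$, such that $\sum_zf(z)\mu(z)=0$ and
\[
 \Phi(B):=\sum_zf(z)C_B(z)=\sum_{x,y\in B}f(x-y)\ge0
 \quad\text{for all finite }B.
\]
In particular $\EE\Phi(\cR_m)=o(m)$. Since $\mu(0)=1$, there is $z\ne0$ with
$f(z)\ne0$. For $Q=[-2R_0,2R_0]^d\cap\Z^d$,
\[
 \Phi(Q)-\Phi(Q\setminus\{0\})-\Phi(Q\setminus\{z\})
 +\Phi(Q\setminus\{0,z\})=2f(z).
\]
Two of these four sets, say $J$ and $J'$, therefore satisfy
$\delta:=\Phi(J)-\Phi(J')>0$.

Call $x$ an occurrence in $B$ if $B\cap(x+Q)=x+J$. Replacing $x+J$ by $x+J'$
lowers $\Phi(B)$ by exactly $\delta$, because the changed points interact only
with points of $x+Q$. The replacement can be made simultaneously at all
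occurrences in one residue class modulo $4R_0+1$, since their cubes are
disjoint. As $\Phi\ge0$,
\begin{equation}
 \Phi(B)\ge\frac\delta{|Q|}\,\#\{\text{occurrences in }B\}.
 \label{eq:occurrences}
\end{equation}

The set $J$ is connected and contains a corner $o$ of $Q$. Fix a closed path
from $o$ with range $J$, and let $m_0$ be its length. For $i\le m-m_0$, let
$x$ be the position of the walk at time $i$, minus $o$. Consider the event
that the walk avoids $x+Q$ before time $i$, then follows the translated path,
and avoids $x+Q$ afterwards. Its probability is bounded below, by time
reversal and because the escape probability from $Q$ at $o$ is positive. On
this event $x$ is an occurrence in $\cR_m$, and $i$ is the entrance time of
$x+Q$. Different times $i$ thus give different occurrences. By
\eqref{eq:occurrences}, $\EE\Phi(\cR_m)\ge c(m-m_0)$, a contradiction.
\end{proof}

\begin{lemma}
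\label{lem:weights}
There are weights $\nu(B)\ge0$ on finitely many finite sets $B\subset\Z^d$,
with $\nu(\{0\})>0$, such that $\sum_B\nu(B)C_B$ equals $\mu$ on $Q_0$ and is
at most $\varepsilon$ outside $Q_0$.
\end{lemma}

\begin{proof}
On $Q_0$, the function $\mu-(1-\varepsilon/4)\mu_m$ converges to
$\varepsilon\mu/4$. By Lemma~\ref{lem:interior}, for large $m$ it is an
interior point of $\mathcal K$. It can then be written as
$\sum_B\nu'(B)C_B$ with $\nu'\ge0$ finitely supported and $\nu'(\{0\})>0$. We
may assume that its value at the origin is at most $\varepsilon/2$. Put
\[
 \nu(B)=\nu'(B)+(1-\varepsilon/4)\frac{g_0}m\,\PP(\cR_m=B).
\]
The identity on $Q_0$ holds by construction. A covariogram is maximal at the
origin, so $\nu'$ contributes at most $\varepsilon/2$ everywhere. Counting
each pair of visited points from its earlier visit gives
$\EE C_{\cR_m}(z)\le2(m+1)g(z)/g_0$. Hence
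$\mu_m(z)\le4g(z)\le\varepsilon/2$ outside $Q_0$.
\end{proof}

Give each translate $x+B$, $x\in\T$, an independent Poisson clock of rate
$\nu(B)/(g_0V)$, independent also of $X$. Let $W_s$ be the set of sites that
belong to no translate whose clock has rung by time $s$. For nonempty $A$, let
$\theta_\nu(A)$ be the total weight of the translates meeting $A$, and
$\nu[A]$ the total weight of those containing $A$. Set $\nu[\varnothing]=0$.
Then
\begin{equation}
 \PP(A\subset W_s)=\exp\{-s\theta_\nu(A)/(g_0V)\}.
 \label{eq:soup}
\end{equation}

Call a set \emph{matched} if it is a singleton or a pair with difference in
$Q_0$. For matched $A=\{x,y\}$, allowing $x=y$, we have
\begin{equation}
 \nu[A]=\mu(x-y),\qquad \theta_\nu(A)=\theta(A).
 \label{eq:matched}
\end{equation}
For every other nonempty finite $A\subset\Z^d$,
\begin{equation}
 \min\{\theta(A),\theta_\nu(A)\}\ge\kappa.
 \label{eq:unmatched}
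\end{equation}
For pairs this follows from the choice of $R_0$ and Lemma~\ref{lem:weights}.
For triples it follows from Bonferroni's inequality and \eqref{eq:triple}, and
for larger sets from monotonicity.

\subsection{Reduction to independent patterns}

\begin{lemma}
\label{lem:patterns}
We have $d_{\TV}(W_t,B^\alpha)\le CN^{-c}$.
\end{lemma}

\begin{proof}
Join points of $W_t$ at distance at most $R_0$. For matched $a$, let $\zeta_a$
indicate that $a$ is a component. By \eqref{eq:soup} and
\eqref{eq:unmatched}, a component with three or more points exists with
probability $O(Vp^\kappa)$. Otherwise $W_t$ is the union of the sets $a$ with
$\zeta_a=1$.

The indicators have a bounded dependence range, and the union of two distinct
components is not matched. Since $\EE\zeta_a\le p$,
Proposition~\ref{prop:chen-stein} replaces them by independent indicators at
cost $O(Vp^2+Vp^\kappa)=O(Vp^\kappa)$.

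For a pair $a$, we have $\EE\zeta_a=p^{\theta(a)}+O(p^\kappa)$. Changing these
means to $p^{\theta(a)}$ costs $O(Vp^\kappa)$. For a singleton,
$\EE\zeta_a=p+O(p^{\theta_*})$. Changing these means to $p$ has relative
entropy $O(Vp^{2\theta_*-1})$, which is $O(Vp^\kappa)$ by
Lemma~\ref{lem:numbers}. By Pinsker's inequality its cost is
$O((Vp^\kappa)^{1/2})$.

Every pair used in $B^\alpha$ is matched. The remaining matched pairs have
$\alpha\theta(a)>1$, so discarding them costs $O(N^{-c})$. As
$\alpha\kappa>1$, all the errors are polynomially small.
\end{proof}

\section{Interpolation and deletion differences}

It remains to compare $U_t$ with $W_t$. Put
\begin{equation}
 \sigma=\begin{cases}N,&d=3,\\1,&d\ge4,\end{cases}\qquad
 \xi=pN^2,\qquad \varepsilon_1=Vp^2\sigma,\qquad \varepsilon_2=Vp^\kappa.
\end{equation}
The last three quantities are negative powers of $N$, because
$\alpha>\alpha_c$. Choose $k\ge4$ so that $V\xi^{k-2}\le N^{-1}$. Fix
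$0\le H\le1$, and define
\begin{equation}
 F(s)=\EE H(U_s\cap W_{t-s}),\qquad 0\le s\le t.
\end{equation}

\subsection{A deletion formula}

We expand the derivative around the configuration one mixing window earlier.
For $2\ell\le s<t$, set
\[
 Y=X_{s-\ell},\qquad S=U_{s-\ell}\cap W_{t-s}.
\]
Note that $Y\notin S$. For a walk started at $y$, define the kernels
\begin{equation}
 a_y(A)=g_0V\,\frac{\mathrm d}{\mathrm dr}
 \PP_y(A\subset X[0,r])\Big|_{r=\ell},\qquad
 b_y(A)=\EE_y\,\nu\bigl[A\setminus X[0,\ell]\bigr].
\end{equation}

\begin{lemma}
\label{lem:deletion}
For $2\ell\le s<t$,
\begin{equation}
 g_0VF'(s)=\sum_{1\le|A|<k}(-1)^{|A|}
 \EE\bigl[(a_Y(A)-b_Y(A))\nabla_AH(S)\bigr]+\mathrm{Rem}(s),
 \label{eq:deletion}
\end{equation}
where
\begin{equation}
 |\mathrm{Rem}(s)|\le2^k\sum_{|A|=k}
 \EE\bigl[(a_Y(A)+b_Y(A))\one\{A\subset S\}\bigr].
 \label{eq:remainder}
\end{equation}
\end{lemma}

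\begin{proof}
Put $\cR=X[s-\ell,s]$, so that $U_s\cap W_{t-s}=S\setminus\cR$. The generators
of the finite-state chains $(X_s,U_s)$ and $W_s$ give
\begin{equation}
 F'(s)=\EE\sum_xP(X_s,x)(\mathsf D_{\cR\cup\{x\}}-\mathsf D_{\cR})H(S)
 -\frac1{g_0V}\,\EE\sum_B\nu(B)(\mathsf D_{\cR\cup B}-\mathsf D_{\cR})H(S).
 \label{eq:generator}
\end{equation}
The second sum runs over all weighted translates.

For an ordered set $E$, iterate the identity
$\mathsf D_E=I-\sum_{x\in E}\nabla_{\{x\}}\mathsf D_{\{x'\in E:x'<x\}}$ to get
\[
 \mathsf D_E=\sum_{A\subset E,\ |A|<k}(-1)^{|A|}\nabla_A
 +(-1)^k\sum_{A\subset E,\ |A|=k}\nabla_A\mathsf D_{\{x\in E:x<\min A\}}.
\]
Apply this to $\cR$ and to $\cR\cup B$, placing the points of $\cR$ first. The
terms with $A\subset\cR$ cancel in the difference. The surviving terms are
those with $\varnothing\ne A\setminus\cR\subset B$, and each term with $|A|=k$
is bounded by $2^k\one\{A\subset S\}$.

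Now condition on $W$ and on the walk up to time $s-\ell$. The coefficients of
a set $A$ in the two sums of \eqref{eq:generator} have conditional means
\[
 \EE_Y\sum_xP(X_\ell,x)\one\{A\setminus X[0,\ell]=\{x\}\}
 =\frac{a_Y(A)}{g_0V}
 \qquad\text{and}\qquad \frac{b_Y(A)}{g_0V}.
\]
This proves \eqref{eq:deletion} and \eqref{eq:remainder}.
\end{proof}

\subsection{Cancellation and kernel bounds}

For $|A|=j$, put $x_0=y$ and define
\[
 T_y(A)=\sum_{(x_1,\ldots,x_j)}\ \sum_{i=1}^j\ 
 \prod_{\substack{1\le i'\le j\\ i'\ne i}}\chi(x_{i'}-x_{i'-1}),
\]
where the first sum is over the orderings of $A$. Each term corresponds to a
path from $y$ through $A$ with one edge removed.

\begin{lemma}
\label{lem:kernel}
For $1\le|A|\le k$ and $y\notin A$,
\begin{equation}
 a_y(A)+b_y(A)\lesssim T_y(A).
 \label{eq:kernel}
\end{equation}
If $A$ is matched, then also
\begin{equation}
 |a_y(A)-b_y(A)|\lesssim\chi(y,A).
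 \label{eq:cancellation}
\end{equation}
\end{lemma}

\begin{proof}
The rate of jumping into $x'$ at time $r$, starting from $x$, is
$\bar P_r(x,x')$, where $\bar P_r=P_rP$. Bound the first visits to the points
of $A$ by arbitrary jumps into them. With $r_0=0$ and $r_j=\ell$, this gives
\[
 a_y(A)\le g_0V\sum_{(x_1,\ldots,x_j)}\int_{0<r_1<\cdots<r_{j-1}<\ell}
 \prod_{i=1}^j\bar P_{r_i-r_{i-1}}(x_{i-1},x_i)\dd r_1\cdots\dd r_{j-1}.
\]
Some gap $r_i-r_{i-1}$ is at least $\ell/k$, and its factor is at most $2/V$
by \eqref{eq:mixing}. Integrating the other gaps by \eqref{eq:torus-green}
gives $a_y(A)\lesssim T_y(A)$.

In the same way, for $A''\subset A$,
\begin{equation}
 \PP_y(A''\subset X[0,\ell])\lesssim
 \sum_{\text{orderings of }A''}\ \prod_i\chi(x_i-x_{i-1}).
 \label{eq:chain}
\end{equation}
We have $b_y(A)\le\sum_{A'\subset A}\nu[A']\,
\PP_y(A\setminus A'\subset X[0,\ell])$. The weight $\nu[A']$ vanishes unless
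$A'$ is nonempty and of bounded diameter. It is therefore at most a constant
times the product of $\chi$ along any path through $A'$. Together with
\eqref{eq:chain}, this proves \eqref{eq:kernel}.

Now let $A$ be matched. For nonempty $A'\subset A$, Lemma~\ref{lem:killed} and
$\ell/V\lesssim N^{2-d}\le C\chi$ give
\[
 \Bigl|g_0V\,\frac{\mathrm d}{\mathrm dr}\PP_y(\tau_{A'}\le r)\Big|_{r=\ell}
 -\theta(A')\Bigr|\lesssim\chi(y,A).
\]
By inclusion--exclusion and \eqref{eq:matched},
$|a_y(A)-\nu[A]|\lesssim\chi(y,A)$. Finally,
$|b_y(A)-\nu[A]|\le C\,\PP_y(\tau_A\le\ell)\lesssim\chi(y,A)$ by
\eqref{eq:chain}.
\end{proof}

\subsection{Sums over clusters}

The \emph{clusters} of $A$ are its components when points at distance at most
$\log N$ are joined. If they are $A_1,\ldots,A_n$, set
\[
 w(A)=\prod_{i=1}^np^{\min\{\theta(A_i),\theta_\nu(A_i)\}}.
\]
A singleton contributes $p$, a matched pair at most $p^{\theta_*}$, and any
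other cluster at most $p^\kappa$. Let $\mathcal A$ be a translation-invariant
family of sets of size $j\le k$, each having $n$ clusters and satisfying
$w(A)\le w_0$. Put
\begin{equation}
 M_1=w_0VN^{2(n-1)},\qquad M_2=w_0V\sigma^{n-1}.
\end{equation}

\begin{lemma}
\label{lem:sums}
Uniformly for $2\ell\le s<t$ and $i\in\{1,2\}$,
\[
 \EE\sum_{A\in\mathcal A}T_Y(A)^i\one\{A\subset S\}\lesssim M_i,\qquad
 \EE\sum_{A\text{ matched}}\chi(Y,A)\one\{A\subset S\}\lesssim\xi.
\]
\end{lemma}

\begin{proof}
The error in \eqref{eq:eigenvalue} for the cluster partition is
$O(1/\log N)$, and $s/V=O(\log N)$. The weight $\theta_\nu$ is additive over
clusters. Lemma~\ref{lem:killed} and \eqref{eq:soup} therefore give
\[
 \PP(A\subset U_{s-2\ell})\,\PP(A\subset W_{t-s})\le Cw(A).
\]
Given the walk up to time $s-2\ell$, the variable $Y$ takes each value with
probability at most $2/V$. Hence, for $f\ge0$,
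\begin{equation}
 \EE\bigl[f(Y)\one\{A\subset S\}\bigr]\le Cw(A)\,V^{-1}\sum_yf(y).
 \label{eq:average}
\end{equation}
The second assertion follows, since $\sum_z\chi(z)\le CN^2$.

For the first, \eqref{eq:average} and translation invariance leave us to bound
$\sum_{A\in\mathcal A}T_0(A)^i$. Fix one term in the definition of $T_0$ and
the partition of the indices into clusters. Contracting the clusters produces
a graph on $n+1$ vertices, one of them the origin, with at most two
components. It contains a spanning forest with $n-1$ edges and two components.
Bound the factors outside this forest by one.

Choose a representative in each cluster. Moving the endpoints of the forest
edges to the representatives costs a power of $\log N$, as does summing over
the other points. In the sum over representatives, each edge contributes
$\sum_z\chi(z)^i$, and the root of the component not containing the origin
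contributes $V$. Since $\sum_z\chi(z)^2\lesssim\sigma$, the result follows.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:upper}}

Partition the nonempty sets of size at most $k$ according to their size $j$,
their number $n$ of clusters, and how many of these clusters are singletons
and matched pairs. This gives a bounded number of translation-invariant
families. Fix one, and write $v=(t-s)/V$.

By \eqref{eq:crude} and Lemmas~\ref{lem:kernel} and \ref{lem:sums}, its
contribution to \eqref{eq:deletion} or \eqref{eq:remainder} is $\lesssim M_1$.
For $2\le j<k$ there is a second bound. Condition on the walk up to time
$s-\ell$ and on all clocks except those attached to the shape $\{0\}$. Then
$S$ is an independent thinning of a fixed set, with retention probability
$q=e^{-\nu(\{0\})v/g_0}$, and $1-q\ge c(1\wedge v)$.
Lemma~\ref{lem:smoothing}, Jensen's inequality and Lemma~\ref{lem:sums} show
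that the contribution is $\lesssim(1\wedge v)^{-j/2}M_2^{1/2}$.

The geometric mean of the two bounds, with weights $1-2/j$ and $2/j$, is
\[
 \frac{(M_1^{j-2}M_2)^{1/j}}{1\wedge v}.
\]
The singularity at $v=0$ now costs only a logarithm, which is why no
sprinkling is needed. Use this bound for $v\ge V^{-2}$. For $v<V^{-2}$, use
$M_1\le V$, which holds because we may take $w_0\le p^n$. Since
$|\mathrm ds|=V\mathrm dv$ and $v\le u$, the family contributes to
$F(t)-F(2\ell)$ an amount
\begin{equation}
 \lesssim M_1,\qquad\text{and also}\qquad
 \lesssim(M_1^{j-2}M_2)^{1/j}+V^{-1}\quad\text{if }2\le j<k.
 \label{eq:family}
\end{equation}

The following cases exhaust the families. Each case excludes the preceding
ones.
\begin{enumerate}
\item Some cluster is not matched. Then
$M_1\le Vp^\kappa\xi^{n-1}\le\varepsilon_2$.
\item At least two clusters are pairs. Then
$M_1\le Vp^{2\theta_*-1}\xi^{n-1}\le\varepsilon_2$ by
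Lemma~\ref{lem:numbers}.
\item The size is $j=k$. Then $n\ge k-1$ and $M_1\le V\xi^{k-2}\le N^{-1}$.
\item There is one cluster. Then $A$ is matched, and \eqref{eq:cancellation}
and Lemma~\ref{lem:sums} bound the contribution by $\lesssim\xi$.
\item There are $n=j\ge2$ singletons. Then $M_1=Vp\xi^{j-1}$ and
$M_2=Vp(p\sigma)^{j-1}$, so
\[
 M_1^{j-2}M_2=(\varepsilon_1\xi^{j-2})^{j-1}\le\varepsilon_1.
\]
\item There are one pair and $n-1\ge1$ singletons, so $j=n+1$. With
$M=1\vee Vp^{\theta_*}$, we have $M_1\le M$ and $M_2\le M(p\sigma)^{n-1}$.
Hence
\[
 M_1^{j-2}M_2\le(M^2p\sigma)^{n-1},\qquad
 M^2p\sigma\le\max\{\xi,\varepsilon_1\varepsilon_2\}.
\]
\end{enumerate}
Every family thus contributes $O(N^{-c})$, and $|F(t)-F(2\ell)|\le CN^{-c}$.

Finally, $U_{2\ell}\cap W_{t-2\ell}=W_t$ unless $W_{t-2\ell}$ meets
$X[0,2\ell]$ or differs from $W_t$. By \eqref{eq:soup}, each of these events
has probability $O(p\ell)\lesssim\xi$. Since $F(t)=\EE H(L^\alpha)$ and the
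bounds are uniform in $H$, we obtain $d_{\TV}(L^\alpha,W_t)\le CN^{-c}$.
Lemma~\ref{lem:patterns} completes the proof.\qed

\section{Long-range dependence}

Now let $\alpha>0$ be arbitrary and take $k=4$. Write $L=L^\alpha$, and let
$L'$ be an independent copy. For integers $1\le\rho\le r\le N/16$, define the
interleaved slabs
\begin{equation}
 K_1=\{x\in[1,r]^d:x_1\in[1,\rho]+4\rho\Z\},\qquad
 K_2=K_1+z_\rho,\qquad z_\rho=2\rho e_1.
\end{equation}
They are at distance greater than $\rho$, have at least $r^d/4$ points each,
and their union has diameter at most $N/4$.

\subsection{Separation from all product laws}

It is enough to distinguish the two restrictions of $L$ from independent
copies of themselves.

\begin{lemma}
\label{lem:product}
Let $E$ be a set of pairs of configurations such that
\[
 \PP\{(L\cap K_1,L\cap K_2)\notin E\}\le\delta,\qquad
 \PP\{(L\cap K_1,L'\cap K_2)\in E\}\le\delta,
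\]
where $0<\delta\le1$. Then $D_N(\alpha,\rho)\ge1-4\delta^{1/3}$.
\end{lemma}

\begin{proof}
Let $W$ be $\rho$-dependent. Let $\pi_i$ and $\pi_i'$ be the laws of
$L\cap K_i$ and $W\cap K_i$, and put
$E_i=\{\omega:\pi_i'(\omega)\le\delta^{-1/3}\pi_i(\omega)\}$. Then
$\pi_i(E_i^c)\le\delta^{1/3}$. The event $E\cap(E_1\times E_2)$ has
probability at least $1-\delta-2\delta^{1/3}$ for $L$. For $W$, its
probability is at most $\delta^{-2/3}(\pi_1\otimes\pi_2)(E)\le\delta^{1/3}$.
\end{proof}

\subsection{Pair counts}

The first test adapts the neighbor count of \cite{MS} to a larger
displacement. Fix $\rho$, take $r=\lfloor N/16\rfloor$, and set
\[
 \Pi(S_1,S_2)=\#\{x\in K_1:x\in S_1,\ x+z_\rho\in S_2\}.
\]

\begin{lemma}
\label{lem:pairs}
If $\alpha\le1/2$, then, in probability,
\[
 \frac{\Pi(L,L)}{|K_1|p^{\theta(z_\rho)}}\longrightarrow1,\qquad
 \frac{\Pi(L,L')}{|K_1|p^{\theta(z_\rho)}}\longrightarrow0.
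\]
\end{lemma}

\begin{proof}
Put $q=\PP(\{0,z_\rho\}\subset L)$. By Lemma~\ref{lem:killed},
$q=p^{\theta(z_\rho)}(1+O(uN^{2-d}))$. Since $\theta(z_\rho)<2$, we have
$|K_1|q\ge cN^c$ and $p^2=o(q)$. The second limit follows from Markov's
inequality.

For $|x-x'|\ge\log N$, equation~\eqref{eq:eigenvalue} shows that the pairs
based at $x$ and $x'$ both lie in $L$ with probability
$q^2(1+O(u\chi(x-x')))$. For closer $x,x'$, bound this probability by $q$.
Hence $\Var\Pi(L,L)\lesssim|K_1|q+|K_1|N^2q^2$, and Chebyshev's inequality
gives the first limit.
\end{proof}

\subsection{Late points and occupation times}

The second test compares the numbers of late points in the two slabs. For
$f:\T\to\mathbb R$, put
\[
 I_f(s)=\int_0^sf(X_{s'})\dd s',\qquad
 \cE(f)=\sum_{x,y}f(x)f(y)G(x-y)\ge0.
\]
An eigenvalue $\lambda\ge\gap$ of $I-P$ enters $\Var I_f(s)$ through the
factor $2s/\lambda-2(1-e^{-\lambda s})/\lambda^2$. Therefore
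\begin{equation}
 \Var I_f(s)=\frac{2s}V\cE(f)\bigl(1+O(N^2/s)\bigr),\qquad
 \Var I_f(s)\le\frac{2s}V\cE(f).
 \label{eq:occupation}
\end{equation}
Write $f_i=\one_{K_i}$, $Y_i=|L\cap K_i|$ and $I_i=I_{f_i}(t)$.

\begin{lemma}
\label{lem:linear}
For $i=1,2$,
\begin{equation}
 \Var\Bigl(Y_i+\frac p{g_0}I_i\Bigr)
 \le Cp^2ur^{d+2}\Bigl(\frac1{pur^2}+\frac ur+\frac{r^{d-2}}{N^{d-2}}\Bigr).
 \label{eq:linear}
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_x=\one\{x\in L\}$. For $x,y\in K_i$, put $z=x-y$ and
$\epsilon(z)=u^2\chi(z)^2+uN^{2-d}$. Lemma~\ref{lem:killed} gives
$\EE\eta_x\eta_y=p^2e^{u\mu(z)/g_0}(1+O(uN^{2-d}))$. For $|z|>\log N$, the
quantity $u\mu(z)$ is bounded and $\mu(z)=2g(z)/g_0+O(\chi(z)^2)$. Treating
smaller $z$ by $\theta(z)\ge\theta_*$, we obtain
\begin{equation}
 \Cov(\eta_x,\eta_y)=\frac{2up^2}{g_0^2}G(z)
 +O\bigl(p^2\epsilon(z)+p\one\{z=0\}+p^{\theta_*}\one\{|z|\le\log N\}\bigr).
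 \label{eq:cov-late}
\end{equation}

Take $A=\{x\}$ in Lemma~\ref{lem:killed}. Reversibility and the Markov
property at time $s$ give
\[
 \Cov(\eta_x,I_i)=\sum_{y\in K_i}\frac1V\int_0^t
 \bigl(h_s(y)h_{t-s}(y)-\PP(\tau_A>t)\bigr)\dd s.
\]
For $\ell\le s\le t-\ell$, equations \eqref{eq:spectral} and \eqref{eq:psi}
show that the integrand equals
\[
 e^{-\lambda_At}\Bigl(-\frac{2G(z)}{g_0}+O(\chi(z)^2+N^{2-d})\Bigr),
 \qquad e^{-\lambda_At}=p\bigl(1+O(uN^{2-d})\bigr).
\]
For other $s$ it is $O(p)$, and $\ell/V=O(uN^{2-d})$. Hence
\begin{equation}
 \Cov(\eta_x,I_i)=\sum_{y\in K_i}
 \Bigl(-\frac{2up}{g_0}G(z)+O(p\,\epsilon(z))\Bigr).
 \label{eq:cov-mixed}
\end{equation}

Expand the variance in \eqref{eq:linear} using \eqref{eq:cov-late},
\eqref{eq:cov-mixed} and \eqref{eq:occupation}. The three main terms are $2$,
$-4$ and $2$ times $up^2g_0^{-2}\cE(f_i)$, so they cancel. Since
$\sum_{|z|\le r}\chi(z)^2\le Cr$ and $p^{\theta_*}(\log N)^d=O(p)$, the errors
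sum to $O(pr^d+p^2u^2r^{d+1}+p^2ur^{2d}N^{2-d})$. This is \eqref{eq:linear}.
\end{proof}

Assume from now on that
\begin{equation}
 N(\log N)^{-1/4}\le r=o(N),\qquad \rho=o(r).
 \label{eq:scales}
\end{equation}
By \eqref{eq:green} and \eqref{eq:torus-green},
$\cE(f_1)=\cE(f_2)\asymp r^{d+2}$. Put $\Sigma=(2u\cE(f_1))^{1/2}$.

\begin{lemma}
\label{lem:clt}
The variable $(I_1-\EE I_1)/\Sigma$ converges in law to a standard Gaussian,
and $(I_1-I_2)/\Sigma\to0$ in probability.
\end{lemma}

\begin{proof}
We use Bernstein's blocks. Divide $[0,t]$ into alternating intervals of
lengths $N^{9/4}$ and $\ell$, and a final interval of length $O(N^{9/4})$.
Note that $N^{9/4}=o(\Sigma)$, so the final interval is negligible. By
\eqref{eq:mixing}, the pieces of the walk in the long intervals can be coupled
to independent stationary pieces with error $o(1)$. The same holds, separately,
for the short intervals. By \eqref{eq:occupation}, the two sums of independent
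occupation times have variances $(1+o(1))\Sigma^2$ and $o(\Sigma^2)$. Each
summand is bounded by $N^{9/4}$, so Lindeberg's theorem proves the first
assertion.

For the second, $\EE I_1=\EE I_2$ and
\[
 \cE(f_1-f_2)=\sum_{x,y\in K_1}
 \bigl(2G(x-y)-G(x-y+z_\rho)-G(x-y-z_\rho)\bigr).
\]
Replacing $G$ by $g$ costs $O(r^{2d}N^{2-d})$. The gradient bound in
\eqref{eq:green}, summed along the segments of length $2\rho$, bounds the
remaining sum by $C\rho r^{d+1}$. Both quantities are $o(r^{d+2})$, and
\eqref{eq:occupation} applies.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:lower}}

For (i), take a fixed integer $\rho\ge R\vee1$. By Lemma~\ref{lem:pairs}, the
event $\{\Pi\ge|K_1|p^{\theta(z_\rho)}/2\}$ satisfies the hypotheses of
Lemma~\ref{lem:product} with $\delta\to0$.

For (ii), take $\rho=\lceil R_N\vee1\rceil$ and
\[
 r=\bigl\lceil\max\{(\rho N)^{1/2},\,N(\log N)^{-1/4}\}\bigr\rceil,
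\]
so that \eqref{eq:scales} holds. Since $\alpha\le2/d$, we have $p\ge N^{-2}$
and $pur^2\ge c(\log N)^{1/2}$. The bracket in \eqref{eq:linear} therefore
tends to zero. Put $\Sigma'=p\Sigma/g_0$ and $Y_2'=|L'\cap K_2|$. Translation
invariance shows that $Y_1$ and $Y_2$ have the same law, and
Lemmas~\ref{lem:linear} and \ref{lem:clt} give
\begin{equation}
 \frac{Y_1-Y_2}{\Sigma'}\longrightarrow0\quad\text{in probability},\qquad
 \frac{Y_1-Y_2'}{\Sigma'}\Longrightarrow\mathcal N(0,2).
 \label{eq:two-limits}
\end{equation}
Let $E$ be the event that the two counts differ by at most $\delta_N\Sigma'$,
where $\delta_N\to0$ sufficiently slowly. By \eqref{eq:two-limits},
Lemma~\ref{lem:product} applies with $\delta\to0$.\qed

\subsection{Discrete time}
\label{subsec:discrete}

Let $\widetilde L$ be the set not visited by the jump chain of $X$ in its
first $\lfloor t\rfloor$ steps. Put $\Delta=V^{1/2}N^\beta$, where
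$0<\beta<1/2$. If $\alpha>1/2$, take $\beta$ so small that
$p\Delta\le N^{-\beta}$. Chebyshev's inequality for the number of jumps gives
\begin{equation}
 U_{t+\Delta}\subset\widetilde L\subset U_{t-\Delta}
 \label{eq:sandwich}
\end{equation}
except with probability $\lesssim N^{-2\beta}$. The derivative estimate in
\eqref{eq:spectral} gives
\begin{equation}
 \PP(x\in U_{t-\Delta}\setminus U_{t+\Delta})\le Cp\Delta/V.
 \label{eq:window}
\end{equation}
For $\alpha>1/2$, it follows that $\widetilde L=L^\alpha$ except with
probability $O(N^{-\beta})$. Theorem~\ref{thm:upper} therefore holds for
$\widetilde L$.

The proof of Lemma~\ref{lem:pairs} applies at times $t\pm\Delta$ with the same
normalization, since $\Delta=o(V)$. The count $\Pi$ is increasing in both
arguments, so \eqref{eq:sandwich} transfers the lemma to $\widetilde L$.
Finally, by \eqref{eq:window}, the expected number of points of
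$U_{t-\Delta}\setminus U_{t+\Delta}$ in $K_i$ is at most
$Cpr^d\Delta/V=O(N^{\beta-1}\Sigma')$. Thus \eqref{eq:two-limits} holds for
$\widetilde L$, and so do both parts of Theorem~\ref{thm:lower}.

\end{document}
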